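\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Non-uniqueness in exceptional planes of percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the planar sections of the Poisson Boolean model of unit balls in $\R^d$, at the intensity for which a fixed section is critical. A fixed plane almost surely contains no unbounded cluster, but Benjamini and Schramm proved that for $d=4$ some exceptional planes do. We show that uniqueness of the unbounded cluster fails in exceptional planes. For every $d\geq3$ there are almost surely planes containing at least two unbounded clusters, and their directions are dense. In particular, exceptional planes exist already in $\R^3$. We further prove that the largest number of unbounded clusters in a plane is finite, deterministic and of order $\sqrt d$.
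\end{abstract}

\section{Introduction and main results}\label{sec:intro}
\subsection{Introduction}

Uniqueness of the infinite cluster is one of the basic facts of Euclidean percolation. It was proved for Bernoulli percolation by Aizenman, Kesten and Newman \cite{AKN}, extended to a large class of models by Burton and Keane \cite{BK}, and holds for the Poisson Boolean model \cite{MR}. These theorems concern a single configuration. For an uncountable family of coupled configurations, an almost sure property may fail at exceptional members of the family, and one can ask whether uniqueness survives.

It does survive in two well-studied families. Alexander \cite{Ale95} proved uniqueness simultaneously for all values of the parameter in the monotone coupling. In the dynamical percolation of H\"aggstr\"om, Peres and Steif \cite{HPS}, Schramm and Steif \cite{SSt} showed that the critical triangular lattice has exceptional times with an infinite open cluster, but no times with two.

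Benjamini and Schramm \cite{BS} introduced a family in which space plays the role of time. Place unit balls at the points of a Poisson process in $\R^d$ and intersect their union with every two-dimensional plane. Choose the intensity so that the model induced on a fixed plane is critical. A fixed plane then contains no unbounded cluster \cite{Ale96,ATT}. The theorem of \cite{BS} is that in $\R^4$ there are exceptional planes which do contain one. It leaves open the case of $\R^3$, and it does not say how many unbounded clusters a plane can contain. To our knowledge neither question has been answered in the literature. Garban and Vanneuville \cite{GV} raised the three-dimensional question for the Bargmann--Fock field, a model that we do not treat.

Our first goal is to show that uniqueness fails, already in $\R^3$. We use the second moment method, integrating over the position of the plane as in \cite{BS}. Two clusters correspond to a four-arm event. Its exponent is less than $2$, and the planes through the origin form a two-parameter family, so the dimension count is favourable. The obstacle is that two such planes share a line. They therefore see the same balls along an infinite strip, and the four arms cannot be kept away from every strip.

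We deal with this by averaging over the direction of the strip. At distance $\rho$ from the origin, averaging gains a factor of order $1/\rho$. We show that the loss is at most $\rho^{\beta}$, where $\beta$ is essentially the gap between an upper and a lower bound for the four-arm exponent. The bounds $\alpha_4\geq1$ and $\alpha_4<2$ give $\beta<1$, which is what is needed. We prove both bounds in the required form without the arm separation theory of Kesten \cite{Kes}, which was adapted to unit discs in \cite{BPY}. The bound $\alpha_4\geq 1$ follows Garban \cite[Appendix B]{SSm} and van den Berg and Nolin \cite{BN}. The bound $\alpha_4<2$ uses the OSSS inequality \cite{OSSS}, whose use for lower bounds on influences in the Boolean model is familiar from \cite{DRT}. Correlations are expressed through the spectral measure, as in \cite{GPS,BPY}.

Our second goal is to find the largest number of unbounded clusters in a plane. Aizenman \cite{Aiz} showed that $k$ clusters cross a critical planar box with probability $\exp(-\Theta(k^2))$. The space of planes has dimension of order $d$. Balancing the two suggests the order $\sqrt d$, and we prove that this is correct.

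The remainder of Section \ref{sec:intro} contains the statements. Section \ref{sec:model} describes the model in a fixed plane and gives a criterion for the existence of exceptional planes. Section \ref{sec:two} constructs planes with two unbounded clusters, and Section \ref{sec:number} proves the $\sqrt d$ law. Section \ref{sec:rsw} proves the box-crossing estimate, with constants independent of $d$, on which the other sections rely.

\subsection{Main results}

Let $d\geq3$, let $\eta$ be a Poisson point process on $\R^d$ with intensity $\lambda$, and put
\[
\mathcal O=\bigcup_{x\in\eta}\bar B(x,1).
\]
A \emph{plane} is a two-dimensional affine subspace of $\R^d$. It is \emph{linear} if it contains the origin, and its \emph{direction} is the linear plane parallel to it. Let $N(P)$ be the number of unbounded connected components of $\mathcal O\cap P$.

For a fixed plane $P$, the set $\mathcal O\cap P$ is a planar Boolean model with bounded random radii. Hence
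\[
\lambda_c=\lambda_c(d):=\inf\{\lambda:\pr_\lambda[N(P)\geq1]>0\}
\]
lies in $(0,\infty)$, see \cite{MR}, and it does not depend on $P$. From now on $\lambda=\lambda_c$ unless we say otherwise.

\begin{definition}
The maximal number of unbounded clusters in a planar section is
\[
\cN_d:=\sup\{N(P):P\text{ is a plane in }\R^d\}.
\]
\end{definition}

Events asserting the existence of a plane are projections of Borel sets, so they are measurable once $\pr$ is completed. Since $\eta$ is ergodic under translations, $\cN_d$ is almost surely constant.

\begin{theorem}\label{thm:two}
For every $d\geq3$, the following statements hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item There is a plane $P$ with $N(P)\geq2$.
\item The directions of such planes are dense in the Grassmannian of linear planes.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sqrt}
There are absolute constants $0<c<C<\infty$ such that, for every $d\geq3$, almost surely
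\begin{enumerate}[label=(\roman*)]
\item some plane $P$ satisfies $N(P)\geq c\sqrt d$;
\item every plane $P$ satisfies $N(P)\leq C\sqrt d$.
\end{enumerate}
Thus $\max\{2,c\sqrt d\}\leq\cN_d\leq C\sqrt d$.
\end{theorem}

\begin{remark}
No plane contains infinitely many unbounded clusters, but no bound on their number holds in all dimensions. We do not determine the exact value of $\cN_d$ for any $d$. The proofs vary the direction of the plane and say nothing about a family of parallel planes.
\end{remark}

We use the following conventions. The open disc in $\R^2$ with centre $z$ and radius $r$ is $D(z,r)$, and $\bar D(z,r)$ is its closure. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences. They do not depend on $d$, and any dependence on a parameter is shown by a subscript.

\section{The model in a fixed plane}\label{sec:model}

Write $x=(x',x'')\in\R^2\times\R^{d-2}$ and identify $\Pi=\R^2\times\{0\}$ with $\R^2$. Let $\omega=\mathcal O\cap\Pi$. A path in $\Pi$ is \emph{occupied} if it lies in $\omega$ and \emph{vacant} if it avoids $\omega$. The \emph{trace} of a ball is its intersection with the plane under consideration.

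Only the points of $\eta$ in the slab $\Sigma=\{|x''|\leq1\}$ affect $\omega$. For a Borel set $U\subseteq\R^2$, let $\F_U$ be the $\sigma$-algebra generated by the points $x\in\eta\cap\Sigma$ with $x'\in U$. Disjoint sets give independent $\sigma$-algebras. The restriction of $\omega$ to a set is $\F_U$-measurable if $U$ contains the closed $1$-neighbourhood of that set.

For fixed $d$ the next proposition is contained in \cite{ATT}. Uniformity in $d$ is needed only for the constants in Theorem \ref{thm:sqrt}, and we prove it in Section \ref{sec:rsw}.

\begin{proposition}\label{prop:rsw}
For each $\kappa\geq1$ there is $c_\kappa>0$, independent of $d$, with the following property. A rectangle with shorter side at least $10$ and aspect ratio at most $\kappa$ has an occupied crossing in the long direction with probability at least $c_\kappa$. The same holds for vacant crossings.
\end{proposition}

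We use four standard tools.

\emph{FKG inequality} \cite{LP}. Square-integrable increasing functions of a Poisson process are positively correlated.

\emph{BK inequality} \cite{vdB,MR}. Let $A$ be an increasing event depending on the points in a bounded set. The probability that $\eta$ has $j$ disjoint subsets, each belonging to $A$, is at most $\pr[A]^j$.

\emph{OSSS inequality} \cite{OSSS,DRT}. Let $f$ be a $\{0,1\}$-valued function of finitely many independent random elements. Suppose that $f$ is determined by an algorithm that queries them one at a time. Then $\Var f\leq\sum_v\delta_v\pr[f\neq f^{(v)}]$, where $\delta_v$ is the probability that the $v$-th element is queried and $f^{(v)}$ is the value of $f$ after that element is resampled.

\emph{Chaos expansion} \cite{LP11}. A function $F\in L^2(\F_{\R^2})$ is an orthogonal sum $\sum_{n\geq0}I_n(f_n)$ of multiple Wiener--It\^o integrals. Conditioning on $\F_U$ multiplies $f_n$ by $\ind_{\{x_1',\dots,x_n'\in U\}}$. Let $\nu_F$ be the image of the measure $\sum_n n!\lambda^nf_n^2\dif x_1\cdots\dif x_n$ under $(x_1,\dots,x_n)\mapsto T=\{x_1',\dots,x_n'\}$. This is a measure on finite subsets of $\R^2$, with total mass $\E[F^2]$ and mass $\E[F]^2$ at $\emptyset$. It satisfies
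\begin{equation}\label{eq:spectral}
\E\big[\E[F\mid\F_U]^2\big]=\nu_F(T\subseteq U).
\end{equation}

Let $\cC(z,r)$, respectively $\cC^*(z,r)$, be the event that the annulus $\{r<|\cdot-z|<3r/2\}$ contains an occupied, respectively vacant, Jordan curve surrounding $z$. By Proposition \ref{prop:rsw} and FKG there are absolute constants $r_0\geq10$ and $c_0\in(0,1)$ such that
\begin{equation}\label{eq:circuit}
\pr[\cC(z,r)]\geq c_0\quad\text{and}\quad\pr[\cC^*(z,r)]\geq c_0\qquad\text{for }r\geq r_0.
\end{equation}
For such $r$, both events belong to $\F_{D(z,2r)}$. Vacant circuits in well-separated annuli give an absolute constant $a\in(0,1)$ with
\begin{equation}\label{eq:onearm}
\pr[\text{an occupied path joins }\bar D(z,4)\text{ to }\partial D(z,t)]\leq Ct^{-a},\qquad t>4.
\end{equation}
Let $X(z,r)$ be the largest number of disjoint subsets of $\eta$ such that the balls of each subset cover a path in $\Pi$ from $\bar D(z,r)$ to $\partial D(z,2r)$. By \eqref{eq:circuit} and BK,
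\begin{equation}\label{eq:X}
\pr[X(z,r)\geq j]\leq(1-c_0)^j,\qquad r\geq r_0.
\end{equation}

\begin{definition}
For $0<r<R$, let $\A_k(r,R)$ be the event that $\omega\cap\{r\leq|z|\leq R\}$ has at least $k$ components meeting both boundary circles.
\end{definition}

This event is invariant under rotations of $\Pi$, and $\A_k(r,R)\subseteq\A_k(r',R')$ whenever $r\leq r'<R'\leq R$. The event $\A_2(r,R)$ is the four-arm event. For a linear isometry $g$ and an event $A$, write $gA=\{g^{-1}\eta\in A\}$. Thus $g\A_k(r,R)$ says that $\A_k(r,R)$ holds in the plane $g\Pi$.

We shall find exceptional planes as limits of planes with long crossings. Distinct clusters could merge in the limit, and the next lemma controls this. For a linear plane $P$ put
\[
\tau_P(x,y)=\min_{z\in P}\max\{|z-x|,|z-y|\}.
\]
The unit balls at $x$ and $y$ have a common point in $P$ exactly when $\tau_P(x,y)\leq1$. Call a pair $\{x,y\}\subseteq\eta$, with $x=y$ allowed, \emph{degenerate for $P$} if $\tau_P(x,y)=1$.

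\begin{lemma}\label{lem:degenerate}
Almost surely, every linear plane has only finitely many degenerate pairs.
\end{lemma}
\begin{proof}
Each point of $\eta$ lies in finitely many degenerate pairs. It is therefore enough to show, for fixed $t$, that almost surely no linear plane has $2d+1$ disjoint degenerate pairs in $B(0,t)$.

Let $\delta\in(0,1/2)$. Describing planes by orthonormal pairs of vectors, we find at most $C_{d,t}\delta^{-2d}$ linear planes $P_0$ such that every $\tau_P$ is within $\delta$ of some $\tau_{P_0}$ on $B(0,t)^2$. The function $\tau_{P_0}$ is homogeneous of degree one. By polar coordinates, the sets
\[
\{(x,y)\in B(0,t)^2:|\tau_{P_0}(x,y)-1|\leq\delta\},\qquad\{x\in B(0,t):|\tau_{P_0}(x,x)-1|\leq\delta\}
\]
have volume at most $C_{d,t}\delta$. By the multivariate Mecke formula \cite{LP}, the probability that $2d+1$ disjoint pairs in $B(0,t)$ satisfy $|\tau_{P_0}-1|\leq\delta$ is at most $C_{d,t}\delta^{2d+1}$. Sum over $P_0$ and let $\delta\to0$.
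\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\Gamma$ be a compact group of linear isometries of $\R^d$, with Haar probability measure $\mathrm dg$. Fix $k\geq2$, $r>0$ and $M<\infty$. Suppose that for arbitrarily large $R$ there is an event $A\subseteq\A_k(r,R)$ with $\pr[A]>0$ and
\begin{equation}\label{eq:second}
\int_\Gamma\pr[A\cap gA]\dif g\leq M\,\pr[A]^2.
\end{equation}
Then almost surely there are planes with $N(P)\geq k$, and their directions are dense.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be a closed neighbourhood of $\Pi$ in the Grassmannian. The set $H=\{g\in\Gamma:g\Pi\in\mathcal G\}$ has Haar measure $|H|>0$. The variable $Y=\pr[A]^{-1}\int_H\ind_{gA}\dif g$ satisfies $\E[Y]=|H|$ and $\E[Y^2]\leq M$, so $\pr[Y>0]\geq|H|^2/M$. The events $\A_k(r,R)$ decrease in $R$. Hence, with positive probability, for every large $n$ there is $P_n\in\mathcal G$ in which $\A_k(r,n)$ holds. We work on this event and pass to a subsequence with $P_n\to P\in\mathcal G$.

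By Lemma \ref{lem:degenerate} there is an integer $s\geq r+1$ such that all pairs degenerate for $P$ lie in $\bar B(0,s)$. For a linear plane $P'$, let $G(P')$ be the graph with vertices $\{x\in\eta:|x|>s,\ \tau_{P'}(x,x)\leq1\}$, in which $x$ and $y$ are adjacent if $\tau_{P'}(x,y)\leq1$.

Each of $k$ crossing components in $P_n$ contains a crossing path, which is covered by a chain of balls. Discard the chain up to its last centre in $\bar B(0,s)$. We obtain $k$ paths in $G(P_n)$ that start at points $x_n^1,\dots,x_n^k\in\bar B(0,s+2)$ and reach $\{|x|\geq n-1\}$. A ball with $s<|x|<n-1$ has its trace inside the annulus. So for large $n$ no two of the starting points are connected in $G(P_n)$ within $\{|x|<n-1\}$.

Along a further subsequence the starting points do not depend on $n$. Since $P$ has no degenerate pair outside $\bar B(0,s)$, the graphs $G(P_n)$ and $G(P)$ agree on any given bounded set for large $n$. The $k$ starting points therefore lie in distinct infinite components of $G(P)$. In other words, the configuration $\eta\setminus\bar B(0,s)$ has $N(P)\geq k$.

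Consequently there is a deterministic $s$ such that, with positive probability, $\eta\setminus\bar B(0,s)$ has $N(P)\geq k$ for some $P\in\mathcal G$. This event is independent of $\{\eta\cap\bar B(0,s)=\emptyset\}$, which has positive probability. So the same event for $\eta$ itself has positive probability. By ergodicity, almost surely some plane with direction in $\mathcal G$ has $N(P)\geq k$. By rotation invariance this applies to every member of a countable base of closed balls in the Grassmannian.
\end{proof}

\section{Planes with two unbounded clusters}\label{sec:two}

\subsection{Upper bound for the four-arm probability}

The argument of this subsection adapts \cite[Appendix B]{SSm} and \cite{BN}.

\begin{lemma}\label{lem:four}
For $r\geq r_0$ and $K>1$ we have $\pr[\A_2(r,Kr)]\leq C/K$.
\end{lemma}
\begin{proof}
We may assume $K\geq100$. Put $R=Kr/3$. For a closed set $S$, let $Z(S)$ count the components of $S\cap\bar D(0,2R)$ that meet both $\bar D(0,R)$ and $\partial D(0,2R)$. For all sets used below, these components are finite in number and path-connected.

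Suppose that $S\subseteq S'$ and $S'\setminus S\subseteq D(0,R)$. Every component counted by $Z(S')$ contains a crossing of $\{R\leq|z|\leq2R\}$, and hence contains a component counted by $Z(S)$. Thus $Z(S')\leq Z(S)$, with strict inequality if two counted components of $S$ merge in $S'$.

Let $\mathcal Y=5r\Z^2\cap D(0,R/2)$, so that $|\mathcal Y|\geq cK^2$. For $y\in\mathcal Y$ put
\[
Z=Z(\omega),\qquad Z_y^+=Z(\omega\cup\bar D(y,r)),\qquad Z_y^-=Z(\omega\setminus D(y,r)).
\]
Then $Z_y^+\leq Z\leq Z_y^-\leq X(0,R)$. The last inequality holds because a ball meeting $\{R\leq|z|\leq2R\}$ has a convex trace disjoint from $D(y,r)$, so it serves only one component. In particular $\E[Z^2]\leq C$ by \eqref{eq:X}.

We have $\bar D(0,2R)\subseteq D(y,Kr)$. If the translate of $\A_2(r,Kr)$ by $y$ occurs, then filling $\bar D(y,r)$ merges two components counted by $Z_y^-$. Therefore
\[
\E[Z_y^--Z_y^+]\geq\pr[\A_2(r,Kr)].
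\]
On $\cC(y,r)$, all counted components that reach $\bar D(y,r)$ are already joined by the circuit, so $Z=Z_y^+$. On $\cC^*(y,r)$ none of them reaches this disc, so $Z=Z_y^-$. Given $\F_{D(y,2r)^c}$, both $Z_y^+$ and $Z_y^-$ are decreasing functions of the remaining points. Put
\[
\xi_y=\frac{\ind_{\cC^*(y,r)}}{\pr[\cC^*(y,r)]}-\frac{\ind_{\cC(y,r)}}{\pr[\cC(y,r)]}.
\]
The FKG inequality, applied conditionally on $\F_{D(y,2r)^c}$, gives $\E[Z\xi_y]\geq\E[Z_y^-]-\E[Z_y^+]$. The variables $\xi_y$ are independent, centred and bounded by $1/c_0$. By the Cauchy--Schwarz inequality,
\[
|\mathcal Y|\,\pr[\A_2(r,Kr)]\leq\E\Big[Z\sum_{y\in\mathcal Y}\xi_y\Big]\leq C|\mathcal Y|^{1/2}.\qedhere
\]
\end{proof}

\subsection{A four-arm event with a lower bound at every scale}

The next lemma takes the place of quasi-multiplicativity. It provides a four-arm event whose part inside $D(0,r)$ costs at most a factor $Cr^{2-a}$, with $a$ as in \eqref{eq:onearm}.

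\begin{lemma}\label{lem:pivotal}
For every sufficiently large $L$ there are events $A$ and $(E_r)_{r\geq1}$ such that
\begin{enumerate}[label=(\roman*)]
\item $\pr[A]>0$, $A\in\F_{D(0,5L)}$ and $A\subseteq\A_2(2,L)$;
\item $A\subseteq E_r$, $E_r\in\F_{D(0,r)^c}$ and $\pr[E_r]\leq Cr^{2-a}\pr[A]$ for every $r\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=[-2L,2L]^2$. Put $f(S)=1$ if $S\cap Q$ contains a path from the left side of $Q$ to the right side, and $f(S)=0$ otherwise. Write $f=f(\omega)$ and define
\[
\Piv(y,r)=\{f(\omega\cup\bar D(y,r))=1,\ f(\omega\setminus D(y,r))=0\},\qquad p(y)=\pr[\Piv(y,2)].
\]
The event $\Piv(y,r)$ increases with $r$ and is determined by $\omega\setminus D(y,r)$. In Steps 1 and 2 we prove that, for $y\in\Z^2\cap D(0,L)$ and $r_0\leq r\leq L/8$,
\begin{equation}\label{eq:claim}
\pr[\Piv(y,r)]\leq Cr^{2-a}\max\{p(v):v\in\Z^2,\ |v-y|\leq4r\}.
\end{equation}
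Let $\Lambda=\{v\in\Z^2:|v-y|_\infty\leq2r+1\}$, and let $U$ be the union of the cells $v+[-\frac12,\frac12)^2$ over $v\in\Lambda$. Then $\Lambda\subseteq\bar D(y,4r)$ and $D(y,2r)\subseteq U$, and $U$ lies in the interior of $Q$. Put $\mathcal H=\F_{U^c}$.

\emph{Step 1: from pivotality to variance.} Let $f^+=f(\omega\cup\bar D(y,r))$ and $f^-=f(\omega\setminus D(y,r))$. Both are increasing. On $\cC(y,r)$ we have $f=f^+$, because a crossing can be diverted along the circuit. On $\cC^*(y,r)$ we have $f=f^-$. The FKG inequality, applied conditionally on $\mathcal H$, gives
\begin{gather*}
\E[f\mid\mathcal H]\geq c_0\E[f^+\mid\mathcal H],\qquad\E[1-f\mid\mathcal H]\geq c_0\E[1-f^-\mid\mathcal H],\\
\E[f^+(1-f^-)\mid\mathcal H]\leq\E[f^+\mid\mathcal H]\,\E[1-f^-\mid\mathcal H].
\end{gather*}
Hence $\pr[\Piv(y,r)]\leq c_0^{-2}\,\E[\Var(f\mid\mathcal H)]$.

\emph{Step 2: from variance to small pivotal discs.} Given $\mathcal H$, the variable $f$ is a function of the independent configurations above the cells of $\Lambda$. Let $t_v=\dist(v,U^c)$. First query all cells with $t_v\leq6$. Then query a cell $v$ whenever $|v-x'|\leq3$ for some known ball with centre $x$ whose trace is joined to $U^c$ by traces of known balls.

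When this procedure stops, it has found every ball whose trace is joined to $U^c$ by an occupied path. A crossing of $Q$ starts in $U^c$, so $f$ is determined. If a cell with $t_v>6$ is queried, then an occupied path joins $\bar D(v,4)$ to $\partial D(v,t_v-2)$. This event is independent of $\mathcal H$. By \eqref{eq:onearm}, every cell is therefore queried with conditional probability at most $C(1+t_v)^{-a}$.

Resampling the cell $v$ changes $\omega$ only inside $D(v,2)$, so it can change $f$ only on $\Piv(v,2)$. The OSSS inequality gives
\[
\E[\Var(f\mid\mathcal H)]\leq C\sum_{v\in\Lambda}(1+t_v)^{-a}p(v).
\]
Since $a<1$, we have $\sum_{v\in\Lambda}(1+t_v)^{-a}\leq Cr^{2-a}$. This proves \eqref{eq:claim}.

\emph{Step 3: choice of the centre.} Consider the rectangle $[L/16,2L]\times[-L/64,L/64]$ and its rotations by multiples of $\pi/2$. Suppose that the two horizontal ones have occupied long crossings and the two vertical ones have vacant long crossings. Then $\Piv(0,L/8)$ occurs. The four events are independent for large $L$, so $\pr[\Piv(0,L/8)]\geq c$. By \eqref{eq:claim}, some $v\in\Z^2$ with $|v|\leq L/2$ has $p(v)\geq cL^{a-2}$.

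Put $h(v)=L-|v|$, and let $z$ maximise $h(v)^2p(v)$ over $\Z^2\cap D(0,L)$. Then $h(z)^2p(z)\geq cL^a$, and so
\begin{equation}\label{eq:pz}
p(z)\geq c\,h(z)^{a-2}.
\end{equation}
We claim that
\begin{equation}\label{eq:regular}
\pr[\Piv(z,r)]\leq Cr^{2-a}p(z)\qquad\text{for all }r\geq2.
\end{equation}
By monotonicity we may assume $r\geq r_0$. If $r\leq h(z)/8$, then every $v$ with $|v-z|\leq4r$ has $h(v)\geq h(z)/2$, and hence $p(v)\leq4p(z)$. In this case \eqref{eq:claim} applies. If $r>h(z)/8$, then \eqref{eq:pz} gives $1\leq Cr^{2-a}p(z)$. This proves \eqref{eq:regular}.

Let $A$ and $E_r$ be the translates by $-z$ of $\Piv(z,2)$ and $\Piv(z,r+1)$. Then (ii) follows from \eqref{eq:regular}. Also $\pr[A]>0$, and $A\in\F_{D(0,5L)}$ because $Q-z\subseteq D(0,4L)$.

Finally, on $\Piv(z,2)$ take a crossing of $Q$ in $\omega\cup\bar D(z,2)$. Its part before the first visit to $\bar D(z,2)$ and its part after the last visit lie in different components of $(\omega\cap Q)\setminus D(z,2)$. Both parts cross the annulus $\{2\leq|\cdot-z|\leq L\}$, which is contained in $Q$. Hence $A\subseteq\A_2(2,L)$.
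\end{proof}

\subsection{Conditioning on a strip}

Fix a large $L$ and the events of Lemma \ref{lem:pivotal}. Put
\[
F=\frac{\ind_A}{\pr[A]},\qquad V(U)=\E\big[\E[F\mid\F_U]^2\big]=\nu_F(T\subseteq U).
\]
Let $S(\varphi,r)$ be the set of points of $\R^2$ within distance $r$ of the line through the origin with angle $\varphi$. The following estimate is the main step of the proof.

\begin{proposition}\label{prop:strip}
There is an absolute constant $\beta<1$ such that, for all $r\geq1$,
\[
\frac1\pi\int_0^\pi V(S(\varphi,r))\dif\varphi\leq Cr^{2\beta}.
\]
\end{proposition}

We first fix some absolute constants. By Lemma \ref{lem:four} there is $C_1$ with $\pr[\A_2(2t,Kt/2)]\leq C_1/K$ for all $t\geq r_0$ and $K\geq8$. Choose $q\geq2$, then $K\geq8$, and then an integer $n\geq r_0$, such that
\begin{equation}\label{eq:constants}
\beta:=\Big(1-\frac a2\Big)\frac q{q-1}<1,\qquad\frac{2C_1}K\leq K^{-1+a/2},\qquad n^{-1/q}\leq\frac{C_1}K.
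\end{equation}
By a \emph{wedge} we mean the set of nonzero points that make an angle less than $\pi/(2n)$ with a given line through the origin. The $n$ rotations of a wedge by multiples of $\pi/n$ are disjoint.

\begin{lemma}\label{lem:wedge}
For $s\geq r_0$ we have $V(D(0,s))\leq Cs^{2\beta}$. If moreover $s\leq\rho\leq10L$ and $W$ is a wedge, then
\[
V\big(D(0,s)\cup(W\cap D(0,\rho))\big)\leq C(s\rho)^\beta.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pivotal}(ii), $\E[F\mid\F_{D(0,s)}]\leq\pr[E_s]/\pr[A]\leq Cs^{2-a}$. Since $\E[F]=1$ and $2-a\leq2\beta$, the first bound follows.

Let $U=D(0,s)\cup(W\cap D(0,\rho))$ and $G=\E[F\mid\F_U]$. Let $J\geq0$ be the smallest integer with $K^{J+1}s>\min\{\rho,L\}$. Then $K^{-J}\leq10Ks/\rho$. For $0\leq j<J$ put
\[
I_j=D(0,K^{j+1}s)\setminus D(0,K^js),\qquad B_j=\A_2(2K^js,K^{j+1}s/2)\in\F_{I_j}.
\]
We have $A\subseteq E_\rho\cap\bigcap_{j<J}B_j$, and the events on the right depend on disjoint regions. Moreover $E_\rho$ is independent of $\F_U$, and $U\cap I_j=W\cap I_j$. Therefore
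\begin{equation}\label{eq:product}
G\leq C\rho^{2-a}\prod_{j<J}Y_j,\qquad Y_j:=\pr[B_j\mid\F_{W\cap I_j}],
\end{equation}
and the variables $Y_j$ are independent.

By \eqref{eq:spectral}, $\Var Y_j=\nu_{\ind_{B_j}}(\emptyset\neq T\subseteq W\cap I_j)$. Since $B_j$ and $I_j$ are rotation invariant, this quantity takes the same value for the $n$ disjoint rotations of $W$. The total mass of $\nu_{\ind_{B_j}}$ is at most one, so $\Var Y_j\leq1/n$. As $|Y_j-\E Y_j|\leq1$, it follows from \eqref{eq:constants} that
\[
\|Y_j\|_q\leq\pr[B_j]+n^{-1/q}\leq K^{-1+a/2}.
\]
Inserting this in \eqref{eq:product}, we obtain
\[
\|G\|_q\leq C\rho^{2-a}(s/\rho)^{1-a/2}=C(s\rho)^{1-a/2}.
\]
Finally $\|G\|_1=1$, so H\"older's inequality gives $V(U)=\|G\|_2^2\leq\|G\|_q^{q/(q-1)}\leq C(s\rho)^\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strip}]
For a finite set $T$, let $m(T)$ be the proportion of angles $\varphi\in[0,\pi)$ with $T\subseteq S(\varphi,r)$. By Fubini's theorem, the quantity to be bounded is $\int m(T)\,\nu_F(\mathrm dT)$.

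Put $s=4nr$. The sets $T\subseteq D(0,s)$ contribute at most $V(D(0,s))\leq Cs^{2\beta}$.

Now let $j\geq0$ and consider the sets $T$ with $2^js\leq\max_{z\in T}|z|<2^{j+1}s$. Since $\nu_F$ is carried by subsets of $D(0,5L)$, we may assume $2^{j+1}s\leq10L$. Looking only at a point of $T$ of largest modulus, we get
\[
m(T)\leq\frac2\pi\arcsin\frac r{2^js}\leq2^{-j}.
\]
Let $W_1,\dots,W_{2n}$ be the wedges around the lines with angles $\pi i/(2n)$. Every angle $\varphi$ is within $\pi/(4n)$ of one of these angles, modulo $\pi$. A point of $S(\varphi,r)\setminus D(0,s)$ makes an angle at most $\arcsin(r/s)\leq\pi/(8n)$ with the axis of the strip. Hence $m(T)=0$ unless
\[
T\subseteq D(0,s)\cup\big(W_i\cap D(0,2^{j+1}s)\big)\qquad\text{for some }i.
\]
By Lemma \ref{lem:wedge}, the sets under consideration contribute at most $2^{-j}\cdot2n\cdot C(2^{j+1}s^2)^\beta$. Since $\beta<1$, the sum over $j$ is at most $Cs^{2\beta}\leq Cr^{2\beta}$.
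\end{proof}

\subsection{The second moment, Theorem \ref{thm:two}}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We verify \eqref{eq:second} for the event $A\subseteq\A_2(2,L)$ of Lemma \ref{lem:pivotal}, with $\Gamma=SO(3)$ acting on the first three coordinates.

Write $g=\varrho_\varphi\sigma_\theta\varrho_\psi$, where $\varrho$ denotes a rotation about the third axis and $\sigma$ a rotation about the first axis. Under Haar measure the Euler angles are independent, $\varphi$ and $\psi$ are uniform, and $\theta$ has density $\frac12\sin\theta$ on $(0,\pi)$.

The planes $\Pi$ and $g\Pi$ meet at angle $\theta$ along the line of $\Pi$ with angle $\varphi$. If $x\in\Sigma\cap g\Sigma$, then the projection of $x$ on $\Pi$ is within distance $2$ of $g\Pi$. Hence
\[
x'\in S(\varphi,r),\qquad\text{where }r=2/\sin\theta.
\]
In the same way, $x\in\Sigma\cap g^{-1}\Sigma$ implies $x'\in S(-\psi,r)$.

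The variables $F$ and $F_g=\ind_{gA}/\pr[A]$ depend on the points in $\Sigma$ and in $g\Sigma$ respectively. They are therefore conditionally independent given the $\sigma$-algebra $\mathcal K$ generated by $\eta\cap\Sigma\cap g\Sigma$. Thus
\[
\E[FF_g]=\E\big[\E[F\mid\mathcal K]\,\E[F_g\mid\mathcal K]\big]\leq\tfrac12V(S(\varphi,r))+\tfrac12V(S(-\psi,r)).
\]
Integrate over $\varphi$ and $\psi$ by Proposition \ref{prop:strip}, and then over $\theta$. This gives
\[
\int_\Gamma\frac{\pr[A\cap gA]}{\pr[A]^2}\dif g\leq C\int_0^\pi(\sin\theta)^{1-2\beta}\dif\theta.
\]
The right side is finite because $\beta<1$, and it does not depend on $L$. Proposition \ref{prop:criterion} yields both parts of the theorem.
\end{proof}

\section{The maximal number of unbounded clusters}\label{sec:number}

\subsection{Lower bound, Theorem \ref{thm:sqrt} (i)}

In high dimension there is a large family of planes that meet only at the origin, so no strips appear. It is enough to build $2k$ alternating arms in disjoint sectors.

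\begin{lemma}\label{lem:sectors}
Let $k\geq2$ and $\alpha=16k^2\log(1/c_0)$. For arbitrarily large $R$ there are events $A\subseteq\A_k(4kr_0,R)$ and $(E_r)_{r\geq1}$ such that $\pr[A]>0$, $A\in\F_{\R^2}$ and
\[
A\subseteq E_r,\qquad E_r\in\F_{D(0,r)^c},\qquad\pr[E_r]\leq C_kr^\alpha\pr[A].
\]
\end{lemma}
\begin{proof}
Put $\varepsilon=1/(4k)$, $\rho_l=4kr_0(1+\varepsilon)^l$ and $s_l=\varepsilon\rho_l\geq r_0$. For $1\leq j\leq2k$, let $z_{j,l}$ be the point with modulus $\rho_l$ and argument $\pi j/k$. Let $C_{j,l}$ be $\cC(z_{j,l},s_l)$ for even $j$ and $\cC^*(z_{j,l},s_l)$ for odd $j$. Fix $n\geq1$, put $R=\rho_n$, and let $A$ be the intersection of the events $C_{j,l}$ over all $j$ and all $0\leq l\leq n$.

The disc $D(z_{j,l},2s_l)$ lies in the open sector of half-angle $\pi/(2k)$ around the direction $\pi j/k$. These sectors are disjoint, so families with different $j$ are independent.

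For fixed $j$, consecutive circuits intersect. Indeed, $|z_{j,l+1}-z_{j,l}|=s_l$ and $s_l\leq s_{l+1}\leq9s_l/8$. The interior of the $l$-th circuit contains $\bar D(z_{j,l},s_l)$ and lies in $D(z_{j,l},3s_l/2)$. So consecutive interiors overlap, and neither contains the other. On $A$, the annulus $\{\rho_0\leq|z|\leq R\}$ is therefore crossed in each of the $2k$ sectors, alternately by occupied and vacant paths. Hence $A\subseteq\A_k(\rho_0,R)$.

Let $E_r$ be the intersection of those $C_{j,l}$, $l\leq n$, for which $\rho_l\geq2r$. It belongs to $\F_{D(0,r)^c}$. At most $1+8k\log(2r)$ values of $l$ are omitted. By \eqref{eq:circuit}, FKG within each sector, and independence of the sectors,
\[
\pr[A]\geq c_0^{2k(1+8k\log(2r))}\,\pr[E_r].
\]
The same argument shows that $\pr[A]>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt} (i)]
Let $m=\lfloor d/2\rfloor$, and suppose that $k\geq2$ satisfies $\alpha<2(m-1)$. Identify the span of the first $2m$ coordinates with $\mathbb C^m$, so that $\Pi=\mathbb Ce_1$, and take $\Gamma=U(m)$. For $g\in\Gamma$ put
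\[
\theta=\big(1-|\langle ge_1,e_1\rangle_{\mathbb C}|^2\big)^{1/2}.
\]
Then $\dist(gz,\Pi)=\theta|z|$ for every $z\in\Pi$. Under Haar measure, $\theta\leq t$ has probability $t^{2(m-1)}$ for $t\in[0,1]$.

The event $gE_{3/\theta}$ depends only on points at distance at least $2$ from $\Pi$, so it is independent of $A$. By Lemma \ref{lem:sectors},
\[
\pr[A\cap gA]\leq\pr[A]\,\pr[E_{3/\theta}]\leq C_k\theta^{-\alpha}\pr[A]^2.
\]
The function $\theta^{-\alpha}$ is integrable because $\alpha<2(m-1)$. Proposition \ref{prop:criterion} gives $\cN_d\geq k$. For large $d$ we may take $k\geq c\sqrt d$. The remaining dimensions are covered by Theorem \ref{thm:two}, after decreasing $c$.
\end{proof}

\subsection{Upper bound, Theorem \ref{thm:sqrt} (ii)}

We approximate all planes by a finite family and compensate by enlarging the balls. Let $R$ be large and $\delta=R^{-3}$. An \emph{enlarged ball} is a ball $\bar B(x,1+\delta)$ with $x\in\eta$. Let $\mathcal D_k(\rho)$ be the event that $\eta$ has $k$ disjoint subsets such that the enlarged balls of each subset cover a path in $\Pi$ crossing $\{\rho\leq|z|\leq2\rho\}$. The next lemma is a version of Aizenman's bound \cite{Aiz}.

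\begin{lemma}\label{lem:aizenman}
There are absolute constants $k_0$ and $c_1>0$ such that, if $R$ is large enough in terms of $d$, then
\[
\pr[\mathcal D_k(\rho)]\leq e^{-c_1k^2}\qquad\text{for }k\geq k_0\text{ and }2r_0k\leq\rho\leq R.
\]
\end{lemma}
\begin{proof}
Define $X^\delta(z,w)$ in the same way as $X(z,w)$, but with enlarged balls, and let $2r_0\leq w\leq R$. Scaling by $(1+\delta)^{-1}$ produces unit balls at intensity $\lambda_c(1+\delta)^d$. This is the critical process together with an independent Poisson process of intensity at most $C_d\delta$. The region relevant to $X^\delta(z,w)$ has volume at most $C_dR^2$, so it contains an additional point with probability at most $C_d/R$.

By \eqref{eq:X}, we get $\pr[X^\delta(z,w)\geq1]\leq1-c_0/2$ for large $R$. By BK there is an absolute constant $t\in(0,1)$ with $\E[\exp(tX^\delta(z,w))]\leq2$.

Put $m=\lfloor tk/144\rfloor$, and choose $k_0$ so that $m\geq5$ for $k\geq k_0$. Let $w=\rho/m$ and $\mathcal Z=w\Z^2\cap D(0,3\rho)$. Then $2r_0\leq w\leq R$ and $|\mathcal Z|\leq49m^2$.

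A path crossing the annulus meets the circles of radii $\rho+2wi$ for $0\leq i\leq m/2$. It thus passes within distance $w/\sqrt2$ of at least $m/2$ different points $z\in\mathcal Z$. Its diameter is at least $5w$, so it leaves $\bar D(z,2w)$ for each such $z$. Therefore
\[
\sum_{z\in\mathcal Z}X^\delta(z,w)\geq\frac{km}2\qquad\text{on }\mathcal D_k(\rho).
\]
The variables $X^\delta(z,w)$ with $z$ in one coset of $6w\Z^2$ are independent. H\"older's inequality over the $36$ cosets gives
\[
\E\Big[\exp\Big(\frac t{36}\sum_{z\in\mathcal Z}X^\delta(z,w)\Big)\Big]\leq2^{49m^2/36}\leq e^{m^2}.
\]
By Markov's inequality, $\pr[\mathcal D_k(\rho)]\leq\exp(m^2-tkm/72)\leq e^{-m^2}$. Since $m\geq tk/288$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt} (ii)]
Let $k\geq k_0$ satisfy $c_1k^2>12d\log4$. It suffices to prove, for each $n$, that almost surely no plane has $k$ unbounded components all meeting $B(0,n)$.

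A plane meeting $B(0,n)$ is the image of a map $\iota(z)=u+z_1v_1+z_2v_2$, where $|u|<n$ and $v_1,v_2$ are orthonormal. There is a deterministic family of at most $C_{d,n}R^{12d}$ such maps $\iota_0$ with the following property: every $\iota$ is within $\delta$ of some $\iota_0$, uniformly on $\bar D(0,2R)$.

Suppose that the image of $\iota$ has $k$ unbounded components meeting $B(0,n)$. Each contains the image under $\iota$ of a path in $\bar D(0,2R)$ from $D(0,2n)$ to $\partial D(0,2R)$. Traces are convex, so different components use disjoint sets of balls. The images of the same paths under $\iota_0$ are covered by the corresponding enlarged balls. Hence $\mathcal D_k(\rho)$ holds in the plane parametrised by $\iota_0$, for every $\rho=4^i$ with $\max\{2n,2r_0k\}\leq\rho\leq R$.

For fixed $\iota_0$ these events are independent. By Lemma \ref{lem:aizenman} and a union bound, the probability in question is at most
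\[
C_{d,n,k}\,R^{12d}\,R^{-c_1k^2/\log4},
\]
which tends to zero as $R\to\infty$. Thus $\cN_d<k$, and $k$ can be chosen at most $C\sqrt d$.
\end{proof}

\section{Box-crossing estimates uniform in the dimension}\label{sec:rsw}

In this section we prove Proposition \ref{prop:rsw}. We use the following theorem of K\"ohler-Schindler and Tassion \cite[Theorem 1]{KT}. Let $\mathrm{Cr}(m,n)$ be the event of an open left-right crossing of $[-m,m]\times[-n,n]$ in $\Z^2$.

\begin{theorem}\label{thm:KT}
There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. For every positively associated bond percolation measure $\mathbf P$ on $\Z^2$ that is invariant under the symmetries of the lattice, and for every $n\geq1$,
\[
\mathbf P[\mathrm{Cr}(3n,n)]\geq\psi\big(\mathbf P[\mathrm{Cr}(n,3n)]\big).
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:rsw}]
Let $r\geq10$. At intensity $\lambda$, let $h_\lambda$ and $e_\lambda$ be the probabilities that a $3r\times r$ rectangle has an occupied crossing in the long and in the short direction respectively. Both are continuous in $\lambda$. By planar duality, $1-e_\lambda$ is the probability of a vacant long crossing.

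We first apply the usual finite-size argument. To an edge of $2r\Z^2$ attach the $3r\times r$ rectangle with the same centre and direction. Call the edge good if this rectangle has an occupied long crossing and both of its $r\times r$ end squares have occupied transversal crossings. An edge is good with probability at least $1-3(1-h_\lambda)$. Sets of edges with no common endpoint are independent, and the crossings attached to adjacent good edges are connected.

By the Peierls argument there is an absolute constant $\varepsilon_0>0$ such that, if $h_\lambda>1-\varepsilon_0$, then almost surely the good edges contain an infinite path and circuits around every bounded set. In particular $\omega$ then has an unbounded component. The same construction with vacant paths shows that $\omega$ has no unbounded component if $e_\lambda<\varepsilon_0$. By continuity in $\lambda$ and the definition of $\lambda_c$,
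\begin{equation}\label{eq:finite}
h_{\lambda_c}\leq1-\varepsilon_0\qquad\text{and}\qquad e_{\lambda_c}\geq\varepsilon_0.
\end{equation}

Next, declare an edge of the lattice $\frac r{2n}\Z^2$ open if it is within distance $r/n$ of $\omega$. This bond percolation is invariant and positively associated. An occupied short crossing produces an open short crossing, so $\mathbf P[\mathrm{Cr}(n,3n)]\geq e_\lambda$. If open long crossings exist for infinitely many $n$, then a subsequential Hausdorff limit of them is a connected subset of $\omega$ crossing the rectangle. Inside the rectangle, $\omega$ is a finite union of compact convex sets, so there is then an occupied long crossing. Hence $\limsup_n\mathbf P[\mathrm{Cr}(3n,n)]\leq h_\lambda$.

Theorem \ref{thm:KT} now gives $h_\lambda\geq\psi(e_\lambda)$. Together with \eqref{eq:finite}, this yields
\[
h_{\lambda_c}\geq\psi(\varepsilon_0)>0\qquad\text{and}\qquad1-e_{\lambda_c}\geq1-\psi^{-1}(1-\varepsilon_0)>0.
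\]
These bounds depend neither on $d$ nor on $r$. Longer rectangles are treated by gluing crossings with the FKG inequality.
\end{proof}

\end{document}
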